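# A short proof of duality and monotonicity for weakly submodular scenarios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler's theorem on weakly submodular scenarios says that exact search trees, tree decompositions, monotone winning strategies and winning strategies all exist precisely when there is no bramble. We give a short, self-contained proof. The previous direct proofs either repair an inexact search tree or merge two overlapping decompositions. We replace that step by a closure property of small sets, proved by relabelling one tree and splitting one leaf.

## 1. The theorem

We use the definitions of Adler [1]. Let $A$ be a nonempty finite set, and write $X^c=A\setminus X$.

**Partitions.** A *partition* is a set of pairwise disjoint sets, its *parts*, with union $A$. Empty parts are allowed, and we identify partitions that differ only in an empty part. For a part $X$ of $P$ and a set $F\subseteq A$, the partition $P_{X\to F}$ is obtained by adding $F$ to $X$ and removing $F$ from all other parts.

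A set $\mathcal P$ of partitions is *weakly submodular* if, whenever $X\in P\in\mathcal P$ and $Y\in Q\in\mathcal P$ with $X\cup Y\ne A$, there is a nonempty $F\subseteq (X\cup Y)^c$ such that
$$P_{X\to F}\in\mathcal P\quad\text{or}\quad Q_{Y\to F}\in\mathcal P .$$

A *scenario* $(\mathcal P,\mathcal S)$ consists of a set $\mathcal P$ of partitions and a family $\mathcal S\subseteq 2^A$ such that:

- **(SC1)** $\mathcal P$ is closed under taking coarser partitions;
- **(SC2)** if $X\subseteq S\in\mathcal S$ and $X\in P\in\mathcal P$, then $X\in\mathcal S$;
- **(SC3)** $\{S,S^c\}\in\mathcal P$ for every $S\in\mathcal S$.

The scenario is *weakly submodular* if $\mathcal P$ is.

**Brambles.** A *bramble* for $\mathcal P$ is a nonempty family of nonempty, pairwise intersecting subsets of $A$ that contains a part of every $P\in\mathcal P$. It *avoids* $\mathcal S$ if none of its members lies in $\mathcal S$.

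**Trees.** A *labelled tree* is a finite tree whose leaves (nodes of degree at most one) carry pairwise disjoint, possibly empty, labels with union $A$. For adjacent nodes $s,t$, let $A(s,t)$ be the union of the labels on $t$'s side of the edge $st$. Each internal node $t$ has the partition
$$P_t=\{A(t,u): u\text{ is a neighbour of }t\}.$$
A *tree decomposition* of $(\mathcal P,\mathcal S)$ is a labelled tree with all labels in $\mathcal S$ and all $P_t$ in $\mathcal P$.

An *exact search tree* for $(\mathcal P,\mathcal S)$ is a finite tree with at least one edge, together with a set $l(s,t)\subseteq A$ for each ordered pair of adjacent nodes, such that:

- $l(t,s)=l(s,t)^c$;
- at each internal node $t$, the sets $l(t,u)$ form a partition $\pi_t\in\mathcal P$;
- $l(s,t)\in\mathcal S$ whenever $t$ is a leaf.

**The game.** The captain starts with the partition $\{A\}$, and loses at once if $\{A\}\notin\mathcal P$. The robber picks an element of $A$. His *space* is the part of the current partition $P$ that contains him.

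In each round the captain announces some $P'\in\mathcal P$. The robber moves within his part of $P\vee P'$, the finest common coarsening, and then $P'$ becomes the current partition. The captain wins if the robber's new space lies in $\mathcal S$. The robber wins if this never happens. In the *monotone* game, the captain may announce $P'$ only if the robber's current space is a union of parts of $P'$.

**Theorem 1** (Adler [1, Corollaries 4.9 and 4.10]). *For a weakly submodular scenario $(\mathcal P,\mathcal S)$, the following are equivalent.*

1. *There is an exact search tree.*
2. *There is a tree decomposition.*
3. *The captain has a winning strategy in the monotone game.*
4. *The captain has a winning strategy in the unrestricted game.*
5. *No bramble for $\mathcal P$ avoids $\mathcal S$.*

Adler also assumes $\bigcup\mathcal S=A$. We do not need this assumption.

## 2. Previous proofs and what is new

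The hard part of Theorem 1 is to obtain a tree from the absence of a bramble. It generalises the duality theorems for branch-width [9] and tree-width [10]. There are three known approaches.

**Repairing a search tree.** Amini, Mazoit, Nisse and Thomassé [2] proved duality for submodular partition functions, and Adler [1] adapts their method. She builds an inexact search tree by induction over auxiliary families called biases, makes it exact by a potential argument, and converts it into a decomposition. In the arXiv version, the potential argument (Lemma 4.6) is incomplete. Each internal node contributes $|A|$ to the potential whatever its partition, so a repair between two internal nodes does not increase the potential.

**Merging two trees.** The simplest proof I know under the present hypothesis is by Lyaudet, Mazoit and Thomassé [7], who call the hypothesis *pushing*. Mazoit [8] gives a version for tree-width. A short argument with a minimal family reduces duality to a merging theorem, which combines two overlapping partial decompositions into one.

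Most of the work lies in that theorem [7, §4]. It is first strengthened from "refining" to "strongly refining", which the authors say they could not avoid. It is then proved by a double induction on the number of leaves and the size of the overlap. The induction detaches a star from each tree and distinguishes several cases.

**Abstract separation systems.** Diestel and Oum [4] prove a general tangle-tree duality theorem under a two-sided separability hypothesis. They deduce the duality for monotone weakly submodular partition functions [5, Theorem 10.2 of the arXiv version]. Elbracht, Kneip and Teegen [6] simplify the proof of the general theorem, and von Bergen and Diestel [3] obtain a variant from tangle structure trees. This approach needs the general theorem, a translation into separation systems, and a verification of the theorem's hypothesis.

**What is new.** The contribution here is the proof, not the statement. We keep the minimal family of [7], which is Step 1 below, but we drop the merging theorem. In its place we prove that

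> if all parts of a partition in $\mathcal P$ but one are small, then the union of those parts is small.

A minimal counterexample to this claim rules out one of the two alternatives in weak submodularity. The other alternative therefore holds at every node of a tree, and the whole tree can be relabelled at once. There are no inexact trees, refinement orders, overlap inductions or separability lemmas.

The relabelling itself is the standard *shift* of a decomposition (see [4]). The routine implications in Section 4 follow [1], and are included for completeness. No result from the literature is assumed.

## 3. The duality

A *$\mathcal P$-tree* is a labelled tree that has at least one internal node and satisfies $P_t\in\mathcal P$ at every internal node $t$. The following is the duality theorem of [7]. It needs none of the scenario axioms.

**Theorem 2.** *Let $\mathcal P\neq\emptyset$ be weakly submodular, and let $\mathcal D\subseteq 2^A$ be nonempty and closed under subsets. If no $\mathcal P$-tree has all its labels in $\mathcal D$, then some bramble for $\mathcal P$ avoids $\mathcal D$.*

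**Proof.**

**Step 1: big and small sets.** Choose an inclusion-minimal family $\mathcal B\subseteq 2^A\setminus\mathcal D$ that is closed under supersets and contains a label of every $\mathcal P$-tree. This is possible because $2^A\setminus\mathcal D$ has both properties. Call the sets in $\mathcal B$ *big* and all other sets *small*. The empty set is small, and subsets of small sets are small.

Every $P\in\mathcal P$ has a big part, since the star whose leaves are labelled by the parts of $P$ and an extra $\emptyset$ is a $\mathcal P$-tree. In particular $\mathcal B\ne\emptyset$. It remains to show that any two big sets intersect.

If $L$ is a minimal big set, then $\mathcal B\setminus\{L\}$ is still closed under supersets. By the minimality of $\mathcal B$, there is a $\mathcal P$-tree $T_L$ whose only big label is $L$. Since $L\neq\emptyset$, exactly one leaf carries this label.

**Step 2: closure.**

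*Claim. If $Y\in Q\in\mathcal P$ and all parts of $Q$ other than $Y$ are small, then their union $U=Y^c$ is small.*

Take a counterexample with $|U|$ minimum, and let $L\subseteq U$ be a minimal big set. Then
$$P_{X\to U}\in\mathcal P\qquad\text{whenever } L\subseteq X\in P\in\mathcal P. \tag{$*$}$$
Indeed, if $U\subseteq X$ there is nothing to prove. Otherwise weak submodularity gives a nonempty $F\subseteq U\setminus X$ with $P_{X\to F}\in\mathcal P$ or $Q_{Y\to F}\in\mathcal P$. The latter would give a smaller counterexample: its parts other than $Y\cup F$ are small, while their union $U\setminus F$ contains $L$ and so is big. Hence $P_{X\to F}\in\mathcal P$. Repeat with this partition and its part $X\cup F$ until all of $U$ has been moved. This proves $(*)$.

In $T_L$, replace the label $L$ by $U$ and remove $U$ from all other labels. Each $P_t$ becomes $(P_t)_{X\to U}$, where $X$ is its part containing $L$. By $(*)$ we still have a $\mathcal P$-tree.

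To the leaf labelled $U$, attach new leaves labelled by the parts of $Q$ other than $Y$. That leaf becomes an internal node with partition $Q$, and the partitions at the other nodes do not change. We obtain a $\mathcal P$-tree all of whose labels are small. This contradicts the choice of $\mathcal B$ and proves the Claim.

**Step 3: big sets intersect.** Let $L$ be any minimal big set, and root $T_L$ at the leaf labelled $L$. For each node $t$ other than the root, let $U_t$ be the union of the labels at or below $t$.

If $t$ is a leaf, then $U_t$ is small. If $t$ is internal, then $P_t$ consists of $U_t^c$ and the sets $U_s$ for the children $s$ of $t$. Applying the Claim from the leaves upwards shows that every $U_t$ is small. At the neighbour of the root, this says that $L^c$ is small. Hence every big set meets $L$.

Every big set contains a minimal big set, so any two big sets intersect. Thus $\mathcal B$ is a bramble avoiding $\mathcal D$. ∎

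Weak submodularity was applied only to big, hence nonempty, parts $X$ and $Y$. So it does not matter whether the condition is imposed on empty parts, as in [1], or only on nonempty parts, as in [7].

## 4. Proof of Theorem 1

**(5) ⇒ (2).** For any $a\in A$, the sets containing $a$ form a bramble. So (5) implies $\mathcal S\ne\emptyset$, and then $\mathcal P\ne\emptyset$ by (SC3). Let $\mathcal D$ consist of all subsets of members of $\mathcal S$. No bramble avoids $\mathcal D$, so Theorem 2 gives a $\mathcal P$-tree with all labels in $\mathcal D$. The label of each leaf is a part of the partition at the adjacent internal node, and hence lies in $\mathcal S$ by (SC2). This tree is a tree decomposition.

**(2) ⇒ (1).** If the decomposition has an edge, put $l(s,t)=A(s,t)$. If it has only one node, then $A\in\mathcal S$, and (SC3) and (SC2) give $\emptyset\in\mathcal S$. In that case take a single edge $st$ with $l(s,t)=A$ and $l(t,s)=\emptyset$.

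**(1) ⇒ (3).** The search tree has a leaf, so $\mathcal S\neq\emptyset$. Hence $\{A\}\in\mathcal P$ by (SC3) and (SC1). Every first move is monotone. If the tree is a single edge $st$, the captain wins by announcing $\{l(s,t),l(t,s)\}$, which lies in $\mathcal P$ by (SC3). Otherwise she starts with $\pi_s$ for any internal node $s$.

Suppose that the current partition is $\pi_s$ and the robber's space is $l(s,t)$. If $t$ is a leaf, she has won. Otherwise she announces $\pi_t$. We have
$$l(s,t)=l(t,s)^c=\bigcup_{u\ne s} l(t,u),$$
where $u$ ranges over the neighbours of $t$. So the move is monotone, and $l(s,t)$ is a part of $\pi_s\vee\pi_t$. The robber's new space is therefore $l(t,u)$ for some $u\ne s$. The play follows a path in the finite tree, so it reaches a leaf and the captain wins.

**(3) ⇒ (4).** A monotone winning strategy also wins the unrestricted game.

**(4) ⇒ (5).** Suppose that a bramble $\mathcal B$ avoids $\mathcal S$. If $\{A\}\notin\mathcal P$, the robber wins at once. Otherwise $A\in\mathcal B$, and he keeps his space in $\mathcal B$ as follows.

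Suppose that his space is $X\in P\cap\mathcal B$ and the captain announces $P'$. He chooses $X'\in P'\cap\mathcal B$. Since $X$ and $X'$ intersect, they lie in the same part of $P\vee P'$, so he can move into $X'$. His space never lies in $\mathcal S$, so the captain has no winning strategy. ∎
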